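\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{X^{s,\log,p}(\R^N)}
\newcommand{\Lsp}{\mathcal L_{s,p}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Rmon}{R_{\mathrm{mon}}}
\newcommand{\Dsch}{D_{\mathrm{Sch}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\title{Validity and failure of the doubled Schwarz threshold for the fractional logarithmic $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\Dsch$ be the largest support diameter up to which Schwarz symmetrization never increases the signed energy of the fractional logarithmic $p$-Laplacian of order $s$, and let $\Rmon$ be the radius at which its kernel stops decreasing. Hajaiej proved that $\Dsch=2\Rmon$ on the line and that $\Rmon\le\Dsch\le2\Rmon$ for $N\ge2$, and left open whether either bound is the true value. We answer both questions in every dimension $N\ge2$.

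\emph{First, the doubled threshold is exact for orders close to one.} For every $p>1$ there is $s_*(N,p)\in[0,1)$ such that
\[
 \Dsch=2\Rmon\quad\Longleftrightarrow\quad s\ge s_*(N,p).
\]
No condition is placed on the superlevel sets.

\emph{Second, the doubled threshold is false in general.} For every $s\in(0,1)$ it fails for all large $p$, so that $s_*(N,p)\to1$ as $p\to\infty$.

\emph{Third, the bound $\Rmon$ is never sharp.} For all $s$ and $p$,
\[
 \Dsch\ge\max\bigl\{1+c_N,\ 2e^{-C_N/(N+sp)}\bigr\}\Rmon
\]
with positive dimensional constants. For fixed $s$ and $p\to\infty$, the order $1/(N+sp)$ in the exponent is optimal.
\end{abstract}

\section{Introduction}
The Schwarz rearrangement $u^*$ of a nonnegative function $u$ has no larger Dirichlet energy than $u$. The same holds for fractional Sobolev energies, because their kernels decrease with distance \cite{AL,LL}. This paper concerns an energy whose kernel does not. For $1<p<\infty$, $0<s<1$ and $q=N+sp$, the energy of the fractional logarithmic $p$-Laplacian is
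\[
 \Lsp(u)=\frac{C_s}{2p}\iint_{\R^{2N}}|u(x)-u(y)|^p\,
 \frac{b_s-p\log|x-y|}{|x-y|^{q}}\,dx\,dy .
\]
Here $C_t>0$ is a normalization of the fractional $p$-Laplacian of order $t$, continuously differentiable near $s$, and $b_s=C_s'/C_s$. The kernel decreases up to the distance
\[
 \Rmon=e^{b_s/p+1/q}
\]
and increases afterwards. Write $d(u)$ for the diameter of the essential support of $u$. The Schwarz threshold $\Dsch$ is the supremum of all $d$ such that $\Lsp(u^*)\le\Lsp(u)$ for every nonnegative $u$ of finite energy with $d(u)\le d$.

Hajaiej \cite{H} introduced this threshold and proved
\begin{equation}\label{eq:known}
 \Dsch=2\Rmon\quad(N=1),\qquad \Rmon\le\Dsch\le2\Rmon\quad(N\ge2).
\end{equation}
For $N\ge2$, that paper obtains the comparison up to diameter $2\Rmon$ for three special classes: functions with ball superlevel sets, radial backgrounds carrying a localized core, and linear images of radial profiles. It leaves open whether $\Dsch=2\Rmon$ without such restrictions, and also whether $\Dsch>\Rmon$. We know of no later improvement of \eqref{eq:known}. The order-zero energy, treated in \cite{HLZ}, needs no diameter restriction.

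We prove three results for $N\ge2$. First, Theorem~\ref{thm:exact} gives a critical order $s_*(N,p)<1$ such that $\Dsch=2\Rmon$ precisely when $s\ge s_*(N,p)$. For each $p$, including $p=2$, this determines the unrestricted threshold on an interval of orders. For $s>s_*(N,p)$, the only equality cases are translates of $u^*$.

Second, the one-dimensional formula does not extend to all parameters. For every $s$ and all large $p$, Theorem~\ref{thm:counter} gives a Lipschitz function with $d(u)<2\Rmon$ and $\Lsp(u^*)>\Lsp(u)$. All its superlevel sets are concentric ellipsoids, but their eccentricity depends on the level. In particular, the balance estimate proposed as the missing step in \cite[Proposition~A.12]{H} is false in general.

Third, Theorem~\ref{thm:universal} improves the lower bound in \eqref{eq:known} for all parameters. Together with the counterexample, it shows that $\log(2\Rmon/\Dsch)$ has exact order $1/q$ when $s$ is fixed and $p\to\infty$. The results are collected below.
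\begin{center}
\begin{tabular}{ll}
\toprule
Parameters ($N\ge2$) & Ratio $\Dsch/\Rmon$\\
\midrule
$s\ge s_*(N,p)$ & equal to $2$\\
$s<s_*(N,p)$ & strictly between $1$ and $2$\\
all $s,p$ & at least $\max\{1+c_N,\,2e^{-C_N/q}\}$\\
$p\ge p_0(N,s)$ & less than $2e^{-\eta(N,s)/q}$\\
\bottomrule
\end{tabular}
\end{center}

Our starting point is the cumulative deficit formula of \cite{H}, resolved into Riesz deficits of pairs of superlevel sets. This resolution goes back to Almgren and Lieb \cite{AL}. Banerjee and Pramanik \cite{BP} recently used it to prove stability of the fractional P\'olya--Szeg\H{o} inequality, and Carlen and Maggi \cite{CM} studied Riesz stability for nested sets. We expand the deficits around balls, as Christ \cite{Ch} and Frank and Lieb \cite{FL} do. Absorbing a long-range term by a quantitative isoperimetric inequality is a method from liquid drop problems \cite{KM,FFMMM}.

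The additional difficulty here is that two level sets can have very different sizes, and a small set near the center of a ball of radius $\Rmon$ leaves no room for loss. Two lemmas deal with this. Lemma~\ref{lem:reflection} converts the diameter bound into a comparison between the radii $\rho$ and $2-\rho$. Lemma~\ref{lem:transfer} bounds the deficit of a pair from below by the deficit of its smaller member.

Section~\ref{sec:prelim} states the results that we quote, and Section~\ref{sec:lemmas} proves the lemmas. Sections~\ref{sec:exact} and~\ref{sec:universal} contain the comparison theorems, and Section~\ref{sec:counter} contains the counterexample.

\section{Definitions and preliminary results}\label{sec:prelim}
Throughout, $N\ge2$, $B_r$ is the centered open ball of radius $r$, and $\omega_N=|B_1|$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $N$, which may change from line to line.

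\subsection{Deficits of pairs of sets}
If $E$ is a bounded measurable set of positive measure and $E^*=B_a$, we call $a$ the \emph{radius} of $E$. For two such sets put
\[
 M_{E,F}(r)=\iint_{E^*\times F^*}\one_{\{|x-y|<r\}}\,dx\,dy
 -\iint_{E\times F}\one_{\{|x-y|<r\}}\,dx\,dy .
\]
It is nonnegative by the Riesz inequality. We call $(E,F)$ \emph{admissible} if $E\subset F$ and $\diam F\le2$, and we always denote the two radii by $a$ and $b$. The isodiametric inequality gives $a\le b\le1$. For $r\ge a+b$, $M_{E,F}(r)$ is the measure of the pairs in $E\times F$ at distance at least $r$. Hence
\begin{equation}\label{eq:mono}
 M_{E,F}\text{ is nonincreasing on }[a+b,\infty)\text{ and vanishes on }[2,\infty).
\end{equation}

The following quantities depend on the position of the origin:
\[
 f_E=\one_E-\one_{E^*},\qquad m_E(\rho)=-\int_{B_\rho}f_E\,dx\ge0,\qquad
 I(E)=\int|x|^2f_E\,dx .
\]
Their translation-invariant counterparts are
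\[
 \delta(E)=\min_z\|f_{E-z}\|_1,\qquad \iota(E)=\min_zI(E-z).
\]
The second minimum is attained at the barycenter. The first is attained in the closed convex hull of $E$, since projecting onto that hull does not increase the distance to any point of $E$. We call such a minimizer a \emph{Fraenkel center}. All these quantities are set to zero for null sets. Expanding $|x-y|^2$ around the barycenters $z_E,z_F$ gives
\begin{equation}\label{eq:quadratic}
 2\int_0^\infty rM_{E,F}(r)\,dr=|F|\iota(E)+|E|\iota(F)+|E||F||z_E-z_F|^2 .
\end{equation}
If $h$ is locally bounded, Fubini's theorem gives
\begin{equation}\label{eq:parts}
 \int_0^\infty m_Eh\,d\rho=\int f_E(x)\int_a^{|x|}h(\rho)\,d\rho\,dx .
\end{equation}
When $h\ge0$, the integrand on the right is nonnegative.

\subsection{The energy gap}
The energy space $\X$ consists of the $u\in L^p(\R^N)$ with
\[
 \iint_{|x-y|<1}|u(x)-u(y)|^p|x-y|^{-q}\log\frac1{|x-y|}\,dx\,dy<\infty .
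\]
For nonnegative $u\in\X$ with bounded support, choose a representative vanishing off the essential support, put $E_t=\{u>t\}$, and define
\begin{align}
 M_u(r)&=2p(p-1)\iint_{0<\tau<\sigma}(\sigma-\tau)^{p-2}M_{E_\sigma,E_\tau}(r)\,d\tau\,d\sigma,\label{eq:Mu}\\
 G_{s,R}(u)&=\int_0^\infty M_u(r)\,r^{-q-1}\log\frac Rr\,dr\qquad(R>0).\notag
\end{align}

\begin{theorem}[{Cumulative deficit formula, \cite[Theorem~A.2 and its proof]{H}}]\label{thm:H}
For such $u$, one has $u^*\in\X$, the integrals $G_{s,R}(u)$ converge absolutely, and
\[
 \Lsp(u)-\Lsp(u^*)=\tfrac12C_sq\,G_{s,\Rmon}(u).
\]
If $M_u=0$ almost everywhere, then $u$ is a translate of $u^*$.
\end{theorem}

Since $M_{u(\cdot/\lambda)}(r)=\lambda^{2N}M_u(r/\lambda)$ and $G_{s,R}(u)$ is continuous in $R$, for all $d,R>0$ we obtain
\begin{equation}\label{eq:criterion}
 \frac{\Dsch}{\Rmon}\ge\frac dR
 \quad\Longleftrightarrow\quad
 G_{s,R}(u)\ge0\ \text{ whenever }0\le u\in\X,\ d(u)\le d .
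\end{equation}
In particular, $\Dsch/\Rmon$ depends only on $N,s,p$.

\subsection{Quoted geometric inequalities}
We use the Riesz inequality $\langle f,g*h\rangle\le\langle f^*,g^**h^*\rangle$ for nonnegative functions \cite[Theorem~3.7]{LL}, the isodiametric inequality $|E|\le\omega_N(\diam E/2)^N$, and two stability theorems.

\begin{theorem}[{Christ \cite{Ch}; in this form Frank--Lieb \cite[Theorem~1]{FL}}]\label{thm:christ}
If $E$ has radius $a$, then $M_{E,E}(r)\ge c\,\delta(E)^2$ for $a/20\le r\le a/10$.
\end{theorem}

\begin{theorem}[{Figalli--Fusco--Maggi--Millot--Morini \cite[Theorem~1.1]{FFMMM}}]\label{thm:FFMMM}
Let $P_\alpha(E)=\int_E\int_{E^c}|x-y|^{-N-\alpha}\,dy\,dx$. Uniformly for $1/2\le\alpha<1$,
\[
 P_\alpha(E)-P_\alpha(E^*)\ge c\,P_\alpha(E^*)\,\delta(E)^2/|E|^2 .
\]
\end{theorem}

\section{Geometric lemmas}\label{sec:lemmas}
\begin{lemma}[Moment bounds]\label{lem:moments}
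If $E$ has radius $a$, $f=f_E$ and $I=I(E)$, then
\[
 \|f\|_1^2\le Ca^{N-2}I,\qquad
 \Bigl(\int|x||f|\Bigr)^2\le Ca^NI,\qquad
 \int|x|^2|f|\le I+Ca^{(N+2)/2}I^{1/2}.
\]
\end{lemma}
\begin{proof}
We have $I=\int\bigl||x|^2-a^2\bigr||f|$ and $\|f\|_1\le2\omega_Na^N$. Splitting at $\bigl||x|^2-a^2\bigr|=ta^2$ gives $\|f\|_1\le Cta^N+I/(ta^2)$ for $0<t\le1$. Take for $t$ a small multiple of $a^{-N}\|f\|_1$ to get the first bound. The second follows from
$\int|x||f|\le a\|f\|_1+(\|f\|_1I)^{1/2}$, and the third from $\int|x|^2|f|\le I+a^2\|f\|_1$.
\end{proof}

Let $\mathsf A(\ell,r,\rho)$ be the area of the triangle with sides $\ell,r,\rho$, or zero if there is no such triangle. By Heron's formula,
\[
 16\mathsf A^2=\bigl[((\ell+\rho)^2-r^2)(r^2-(\ell-\rho)^2)\bigr]_+ .
\]
Put
\[
 S(\ell,r,\rho)=-\partial_\rho|B_\ell\cap(B_r+\rho e_1)|
 =\omega_{N-1}\bigl(2\mathsf A(\ell,r,\rho)/\rho\bigr)^{N-1}.
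\]
The last expression is the measure of the disc spanned by the intersection of the two spheres.

\begin{lemma}[Expansion around concentric balls]\label{lem:expansion}
If $E,F$ have radii $a,b$, then
\begin{equation}\label{eq:expansion0}
 M_{E,F}(r)=\int_0^\infty\bigl[m_E(\rho)S(b,r,\rho)+m_F(\rho)S(a,r,\rho)\bigr]d\rho
 -\langle f_E,\one_{B_r}*f_F\rangle .
\end{equation}
For $w$ locally bounded on $[0,\infty)$, put $K(x)=-\int_0^{|x|}w$ and $h_\ell(\rho)=\int_0^\infty w(r)S(\ell,r,\rho)\,dr$. Then
\begin{equation}\label{eq:expansion}
 \int_0^\infty wM_{E,F}=\int_0^\infty m_Eh_b+\int_0^\infty m_Fh_a-\langle f_E,K*f_F\rangle .
\end{equation}
Moreover, for $S=S(\ell,r,\rho)$ and $\rho\ne\ell$,
\begin{equation}\label{eq:Sint}
 \begin{gathered}
 \int_0^\infty rS\,dr=\omega_N\ell^N\rho,\\
 |\rho^2-\ell^2|\int_0^\infty r^{-1-N}S\,dr=\int_0^\infty r^{1-N}S\,dr
 =\omega_N\min\{\ell,\rho\}^N\rho^{1-N}.
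 \end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
Insert $\one_E=\one_{B_a}+f_E$ and $\one_F=\one_{B_b}+f_F$, and use
\begin{equation}\label{eq:layers}
 \one_{B_\ell}*\one_{B_r}=\int_0^\infty S(\ell,r,\rho)\one_{B_\rho}\,d\rho .
\end{equation}
This proves \eqref{eq:expansion0}. Each term vanishes for large $r$, and integration gives \eqref{eq:expansion}.

The function $h_\ell$ is the radial derivative of $-K*\one_{B_\ell}$. The choice $w=r$ gives the first identity in \eqref{eq:Sint}, and $w=r^{1-N}$ gives the last by Newton's theorem. The remaining identity follows from the substitution $r\mapsto|\rho^2-\ell^2|/r$, which leaves $\mathsf A/r$ unchanged.
\end{proof}

\begin{lemma}[Reflection of radii]\label{lem:reflection}
Let $\diam E\le2$. For any position of the origin, $m_E$ is nonincreasing on $[1,\infty)$, and
\begin{equation}\label{eq:reflection}
 \frac{m_E(1+t)}{(1+t)^N}\le\frac{m_E(1-t)}{(1-t)^N}\qquad(0<t<1).
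\end{equation}
Consequently, for every $\ell\ge0$,
\begin{equation}\label{eq:reflection2}
 \int_1^2(\ell+\rho-1)m_E(\rho)\,d\rho\le C\int_{1/2}^1(\ell+1-\rho)m_E(\rho)\,d\rho .
\end{equation}
\end{lemma}
\begin{proof}
Let $a\le1$ be the radius of $E$. Then $m_E(\rho)=|E\setminus B_\rho|$ for $\rho\ge a$, and $m_E(\rho)=|B_\rho\setminus E|$ for $\rho\le a$. This proves the monotonicity, and also \eqref{eq:reflection} when $1-t\ge a$. When $1-t<a$, consider the disjoint union
\[
 E'=\frac{E\setminus B_{1+t}}{1+t}\ \cup\ \frac{E\cap B_{1-t}}{1-t}.
\]
Each part has diameter at most $2$. For $x,y\in E$ with $|y|<1-t$,
\[
 \Bigl|\frac x{1+t}-\frac y{1-t}\Bigr|
 \le\frac{|x-y|}{1+t}+\frac{2t|y|}{1-t^2}\le\frac{2+2t}{1+t}=2 .
\]
Thus $\diam E'\le2$, and the isodiametric inequality gives
\[
 \omega_N\ge|E'|=\frac{m_E(1+t)}{(1+t)^N}+\omega_N-\frac{m_E(1-t)}{(1-t)^N}.
\]
Finally, monotonicity bounds the left side of \eqref{eq:reflection2} by $4\int_0^{1/2}(\ell+t)m_E(1+t)\,dt$, and \eqref{eq:reflection} applies with a factor at most $3^N$.
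\end{proof}

\begin{lemma}[Transfer from one set to a pair]\label{lem:transfer}
Let $(E,F)$ be admissible. If $0<r\le a/10$ and $b\le a+r$, then
\begin{equation}\label{eq:transfer1}
 \int_{3r}^{5r}M_{E,F}\ge c\int_0^rM_{E,E}.
\end{equation}
With no restriction on $b-a$,
\begin{equation}\label{eq:transfer2}
 \int_{b-3a/5}^{b-2a/5}M_{E,F}\ge c\,b^{N-1}a^{2-N}\delta(E)^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $0<r\le a/10$ and $r'>r$. Put $v=\one_{B_r}*\one_{B_a}$, $\tilde v=(\one_{B_r}*\one_E)^*$ and $W(\rho)=\int_{B_\rho}(v-\tilde v)$. The Riesz inequality for three sets gives $W\ge0$. By \eqref{eq:layers},
\[
 \int_0^\infty S(r,r,t)M_{E,E}(t)\,dt=\|v\|_2^2-\|\tilde v\|_2^2
 \le2\langle v-\tilde v,v\rangle=2\int_0^\infty W(\rho)S(a,r,\rho)\,d\rho .
\]
The Riesz inequality for $\one_{B_r}*\one_E$, $\one_{B_{r'}}$ and $\one_F$ gives
\[
 \int_0^\infty S(r,r',t)M_{E,F}(t)\,dt
 \ge\langle v-\tilde v,\one_{B_{r'}}*\one_{B_b}\rangle
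 =\int_0^\infty W(\rho)S(b,r',\rho)\,d\rho .
\]
Now $S(r,r,t)\ge cr^{N-1}$ for $t\le r$, whereas $S(r,r',t)\le Cr^{N-1}\one_{\{|t-r'|<r\}}$. Hence, if $\mathsf A(b,r',\rho)\ge\Lambda\mathsf A(a,r,\rho)$ for $|\rho-a|<r$, then
\[
 \int_{r'-r}^{r'+r}M_{E,F}\ge c\Lambda^{N-1}\int_0^rM_{E,E}.
\]
Note that $16\mathsf A(a,r,\rho)^2\le4a^2r^2$. For \eqref{eq:transfer1}, take $r'=4r$. Since $|b-\rho|\le2r$, we have $16\mathsf A(b,4r,\rho)^2\ge3a^2\cdot12r^2$, so $\Lambda=1$ is allowed. For \eqref{eq:transfer2}, take $r=a/10$ and $r'=b-a/2$. Then
\[
 16\mathsf A(b,r',\rho)^2=\bigl((2b-a/2)^2-\rho^2\bigr)(\rho^2-a^2/4)\ge a^2b^2/2 .
\]
So $\Lambda=b/a$ is allowed, and Theorem~\ref{thm:christ} completes the proof.
\end{proof}

\begin{lemma}[Stability from short distances]\label{lem:short}
Let $\diam E\le2$, let $E$ have radius $a\ge a_0>0$, and let $1/2\le\alpha<1$. With constants depending only on $N$ and $a_0$,
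\[
 T:=\int_0^{a_0/20}t^{-N-\alpha-1}M_{E,E}(t)\,dt\ge\Bigl(\frac c{1-\alpha}-C\Bigr)\delta(E)^2 .
\]
\end{lemma}
\begin{proof}
Put $r_1=a_0/20$ and place the origin at a Fraenkel center, so that $E\subset\overline B_2$. For $r_1/2<t<r_1$ and $|\rho-a|\le r_1/4$ we have $S(a,t,\rho)\ge c$. Thus \eqref{eq:expansion0} and \eqref{eq:parts} give $M_{E,E}(t)\ge cI(E)-\delta(E)^2$ for these $t$. By \eqref{eq:quadratic},
\[
 \int_{r_1}^2t^{-N-\alpha-1}M_{E,E}\,dt\le C\iota(E)\le CI(E)\le C\bigl(T+\delta(E)^2\bigr).
\]
Consequently
\[
 P_\alpha(E)-P_\alpha(E^*)=(N+\alpha)\int_0^2t^{-N-\alpha-1}M_{E,E}\,dt\le C\bigl(T+\delta(E)^2\bigr).
\]
Apply Theorem~\ref{thm:FFMMM} and $P_\alpha(B_a)\ge c\int_{B_a}(a-|x|)^{-\alpha}dx\ge c/(1-\alpha)$.
\end{proof}

\section{The doubled threshold for orders close to one}\label{sec:exact}
\begin{theorem}[Exact threshold and rigidity above a critical order]\label{thm:exact}
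For every $N\ge2$ and $p>1$ there is $s_*=s_*(N,p)\in[0,1)$ such that, for $0<s<1$,
\[
 \Dsch=2\Rmon\quad\Longleftrightarrow\quad s\ge s_* .
\]
For these orders, $\Lsp(u^*)\le\Lsp(u)$ for every nonnegative $u\in\X$ with $d(u)\le2\Rmon$. If $s>s_*$, equality holds exactly when $u$ is a translate of $u^*$.
\end{theorem}

We first bound the possible loss from one pair of level sets. We then compensate for it using neighboring levels.

\subsection{An auxiliary weight}
For $0<\eps<1/8$, set
\[
 w_\eps(r)=r(1-r^2)\max\{r,\eps\}^{-N-2}.
\]
Then
\begin{equation}\label{eq:weps}
 -r\le w_\eps(r)\le2r^{-N-1}\log(1/r).
\end{equation}
In this section $K$ and $h_\ell$ are associated with $w_\eps$ as in Lemma~\ref{lem:expansion}. The gradient of $K$ is Lipschitz on bounded sets.

\begin{lemma}[Coercivity of the linear terms]\label{lem:potential}
There is $\eps=\eps(N)$ such that, for $0<\ell\le1$ and $E\subset\overline B_2$ with $\diam E\le2$,
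\[
 \int_0^2m_Eh_\ell\,d\rho\ge c\,\ell^{N+2}\int_0^2\rho^3m_E\,d\rho .
\]
\end{lemma}
\begin{proof}
The constants in this proof are independent of $\eps$, which is taken sufficiently small. By \eqref{eq:Sint} and \eqref{eq:weps}, $h_\ell(\rho)\ge-\omega_N\ell^N\rho$. If $|\rho-\ell|\ge\eps$, the truncation has no effect, and
\begin{equation}\label{eq:hexact}
 h_\ell(\rho)=\omega_N\min\{\ell,\rho\}^N\rho^{1-N}\Bigl(\frac1{|\rho^2-\ell^2|}-1\Bigr).
\end{equation}
We also have
\begin{equation}\label{eq:hlarge}
 h_\ell(\rho)\ge\frac c{|\rho-\ell|+\eps}-C\qquad(\ell\ge1/4,\ 1/8\le\rho\le2).
\end{equation}
Indeed, let $z=|\rho-\ell|+\eps$. If $z\le1/20$, then $S\ge cz^{N-1}$ and $w_\eps\ge cz^{-N-1}$ for $2z<r<4z$. For the other values of $r$, and when $z>1/20$, use $w_\eps\ge-r$.

\emph{Step 1: radii below one.} We claim that
\begin{equation}\label{eq:hinside}
 h_\ell(\rho)\ge c\,\ell^{N+2}\rho^3\qquad(0<\rho\le1).
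\end{equation}
For $|\rho-\ell|\ge\eps$, this follows from \eqref{eq:hexact} and
$|\rho^2-\ell^2|^{-1}-1\ge1-|\rho^2-\ell^2|\ge\min\{\ell,\rho\}^2$.
For $|\rho-\ell|<\eps$ and $\ell\ge1/4$, use \eqref{eq:hlarge}. In the remaining case $S$ is supported in $r\le3/4$, where $w_\eps\ge7r/16$, and \eqref{eq:Sint} gives $h_\ell(\rho)\ge c\ell^N\rho$.

\emph{Step 2: reflected radii.} Put
$k(t)=\bigl(\frac{1-t}{1+t}\bigr)^Nh_\ell(1-t)+h_\ell(1+t)$. We claim that
\begin{equation}\label{eq:primitive}
 \int_0^Tk(t)\,dt\ge c\,\ell^{N+2}T\qquad(0<T\le1).
\end{equation}
If $1-\ell\le\sqrt\eps$, then $k(t)\ge h_\ell(1+t)\ge c/(t+2\sqrt\eps)-C$. This lower bound is decreasing, and its mean over $(0,1)$ exceeds $1$ for small $\eps$. The claim follows.

Suppose that $1-\ell>\sqrt\eps$, and put $T_0=1-\ell-\eps$. For $\rho>\ell$, the quantity $\rho/(\rho^2-\ell^2)$ is at least $\rho^{-1}+\ell^2\rho^{-3}$ and at least $1/(2(\rho-\ell))$. So for $t\le T_0$, \eqref{eq:hexact} gives
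\[
 \frac{(1+t)^Nk(t)}{\omega_N\ell^N}=\sum_{\rho=1\pm t}\frac\rho{\rho^2-\ell^2}-2
 \ge\max\Bigl\{\ell^2,\ \frac1{2(1-\ell-t)}-2\Bigr\}.
\]
The first bound proves \eqref{eq:primitive} for $T\le T_0$. The second gives
$\int_0^{T_0}k\ge2^{-N}\omega_N\ell^N(\frac14\log\frac1\eps-2)$.
Since $k\ge-2\omega_N\ell^N$ everywhere, \eqref{eq:primitive} follows for $T>T_0$ as well.

\emph{Step 3: conclusion.} Let $\hat h=h_\ell-c'\ell^{N+2}\rho^3$, and form $\hat k$ from $\hat h$ as above. For small $c'>0$, \eqref{eq:hinside} and \eqref{eq:primitive} give $\hat h\ge0$ on $(0,1]$ and $\int_0^T\hat k\ge0$ for all $T\le1$. By \eqref{eq:reflection},
\[
 \int_0^2m_E\hat h\,d\rho\ge\int_0^1m_E(1+t)\hat k(t)\,dt .
\]
The right side is nonnegative because $m_E(1+t)$ is nonnegative and nonincreasing.
\end{proof}

\subsection{Estimates for one pair}
For an admissible pair define
\[
 \Delta(E,F)=\int_0^2M_{E,F}(r)\,r^{-N-1}\log\frac1r\,dr\in(-\infty,\infty].
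\]

\begin{lemma}[Lower bounds for a pair]\label{lem:pair}
There is $b_0=b_0(N)\in(0,1/9)$ with the following properties. If $b\le b_0$, then
\begin{equation}\label{eq:P0}
 \Delta(E,F)\ge c\log(1/b)\,\iota(E).
\end{equation}
If $b>b_0$, then
\begin{align}
 \Delta(E,F)&\ge-C\iota(E),\label{eq:P1}\\
 \Delta(E,F)&\ge ca^{4-N}\delta(E)^2-C\delta(F)^2,\label{eq:P2}\\
 \Delta(E,F)&\ge ca^{N+2}\delta(F)^2-Ca^{-N-2}\delta(E)^2.\label{eq:P3}
\end{align}
\end{lemma}
\begin{proof}
Write $M=M_{E,F}$ and $Q=\int_0^2rM$. For $b<1/9$, \eqref{eq:mono} gives
$\int_{3b}^2rM\le2M(3b)\le b^{-2}\int_{2b}^{3b}rM$.
Hence $\int_0^{3b}rM\ge b^2Q/2$, and
\[
 \Delta(E,F)\ge\Bigl(cb^{-N}\log\frac1{3b}-C\Bigr)Q .
\]
Since $Q\ge cb^N\iota(E)$ by \eqref{eq:quadratic}, this proves \eqref{eq:P0} for a small $b_0$.

Let $b>b_0$ and put the origin in the closed convex hull of $F$, so that $F\subset\overline B_2$. Write $f=f_E$, $g=f_F$ and $\mathcal X=|\langle f,K*g\rangle|$. By \eqref{eq:parts} and Lemma~\ref{lem:moments},
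\[
 4\int\rho^3m_E\ge a^2I(E),\qquad 4\int\rho^3m_F\ge b^2I(F)\ge c\|g\|_1^2 .
\]
Thus \eqref{eq:weps}, \eqref{eq:expansion} and Lemma~\ref{lem:potential} yield
\[
 2\Delta(E,F)\ge ca^2I(E)+ca^{N+2}\|g\|_1^2-\mathcal X .
\]
We choose the origin in three ways, each time using Lemma~\ref{lem:moments} and Young's inequality.

At the barycenter of $E$, the function $f$ annihilates affine functions. Therefore
\[
 \mathcal X\le C\|g\|_1\int|x|^2|f|\le C\iota(E)+Ca^{(N+2)/2}\|g\|_1\iota(E)^{1/2},
\]
which gives \eqref{eq:P1}. At a Fraenkel center of $F$, the identity $\int f=0$ gives
\[
 \mathcal X\le C\delta(F)\int|x||f|\le C\delta(F)a^{N/2}I(E)^{1/2}.
\]
So $\Delta(E,F)\ge ca^2I(E)-Ca^{N-2}\delta(F)^2$, which gives \eqref{eq:P2} because $N\ge2$. At a Fraenkel center of $E$, we have $\mathcal X\le C\delta(E)\|g\|_1$. Since $\|g\|_1\ge\delta(F)$, this gives \eqref{eq:P3}.
\end{proof}

\subsection{Integration over the levels}
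\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Here constants may depend on $N$ and $p$, but not on $s$ or $u$. In Steps 1--3, $s$ is so close to one that $sp\ge1$ and $\alpha:=1-p(1-s)\ge1/2$. Let $0\le u\in\X$ and $d(u)\le2$. Let $a(t)$ be the radius of $E_t$, with $a(t)=0$ for null levels. Write $\delta_t=\delta(E_t)$, $\iota_t=\iota(E_t)$, and
\[
 j(\sigma)=\int_0^\sigma(\sigma-\tau)^{p-2}\Delta(E_\sigma,E_\tau)\,d\tau .
\]
The function $(r^{-sp}-1)\log(1/r)$ is nonnegative, and it is at least $cr^{-sp}$ for $r\le1/2$. Hence
\begin{equation}\label{eq:split}
 G_{s,1}(u)\ge2p(p-1)\int_0^\infty j(\sigma)\,d\sigma+c\int_0^{1/2}M_u(r)r^{-q-1}\,dr .
\end{equation}
If $a(t)\le b_0$ for all $t>0$, then $G_{s,1}(u)\ge0$ by \eqref{eq:P0}. Otherwise, multiply $u$ by a constant so that $a(t)>b_0$ for $t<1$ and $a(t)\le b_0$ for $t>1$. Pairs with $\tau>1$ then contribute nonnegatively.

\emph{Step 1: high levels and small level sets.} For $\sigma\ge2$, \eqref{eq:P0} and \eqref{eq:P1} give
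\[
 j(\sigma)\ge\iota_\sigma\bigl[c(\sigma-1)^{p-1}-C\sigma^{p-2}\bigr].
\]
So there is $\Sigma=\Sigma(N,p)\ge2$ with $j\ge0$ on $[\Sigma,\infty)$.

Let $\kappa=\kappa(N,p)\in(0,1)$ be the constant chosen in Step 2; its choice involves only $\Sigma$ and Lemma~\ref{lem:pair}. For $a_0<b_0$, put $\sigma_0=\inf\{t>0:a(t)\le a_0\}\ge1$. If $\sigma_0+\kappa\le\sigma\le\Sigma$, the same two estimates give
\[
 j(\sigma)\ge\iota_\sigma\bigl[c\kappa^{p-1}\log(1/a_0)-C\Sigma^{p-1}\bigr].
\]
Fix $a_0=a_0(N,p)$ so that the bracket is positive. Then $j(\sigma)\ge0$ for all $\sigma\ge\Sigma':=\min\{\Sigma,\sigma_0+\kappa\}$.

\emph{Step 2: the remaining levels.} For $\tau<\min\{\sigma,1\}$, \eqref{eq:P2} and \eqref{eq:P3} give
\begin{equation}\label{eq:twobounds}
 \Delta(E_\sigma,E_\tau)\ge c_1(\delta_\sigma^2+\delta_\tau^2)\one_{\{\sigma<1\}}
 -C_1\min\{\delta_\tau^2,\ a(\sigma)^{-N-2}\delta_\sigma^2\},
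\end{equation}
where the minimum is read as zero if $E_\sigma$ is null. Integrated against $(\sigma-\tau)^{p-2}d\tau\,d\sigma$, the first term gives at least $c_2\int_0^1\delta_\tau^2\,d\tau$. Choose $\kappa$ so small that
\begin{equation}\label{eq:kappa}
 C_1\int_U|\sigma-\tau|^{p-2}\,d\sigma\le c_2
 \quad\text{whenever }0<\tau<1,\ U\subset(0,\Sigma),\ |U|\le5\kappa .
\end{equation}
This is possible because $p>1$. Let $\mathcal R$ be the set of $\sigma\in(\kappa,\min\{\Sigma,\sigma_0\})$ such that
\[
 a(\tau)-a(\sigma)\le(\sigma-\tau)/\kappa\qquad\text{for all }0<\tau<\sigma .
\]
The measure $-da$ has mass at most one. By the weak type $(1,1)$ maximal inequality, this condition fails on a set of measure at most $3\kappa$. Hence $U=(0,\Sigma')\setminus\mathcal R$ has measure at most $5\kappa$.

For $\sigma\in U$, bound the minimum in \eqref{eq:twobounds} by $\delta_\tau^2$. By \eqref{eq:kappa}, the positive term absorbs the result. For $\sigma\in\mathcal R$, use the other entry of the minimum and $a(\sigma)>a_0$. With Step 1, we obtain
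\begin{equation}\label{eq:loss}
 \int_0^\infty j(\sigma)\,d\sigma\ge-C\int_{\mathcal R}\delta_\sigma^2\,d\sigma .
\end{equation}

\emph{Step 3: the gain at short distances.} Let $0<r<a_0/10$ and $\sigma\in\mathcal R$. Every $\tau\in(\sigma-\kappa r,\sigma)$ is positive and satisfies $a(\tau)\le a(\sigma)+r$. Keeping only these pairs in \eqref{eq:Mu} and applying \eqref{eq:transfer1}, we get
\[
 \int_{3r}^{5r}M_u(t)\,dt\ge c\,r^{p-1}\int_{\mathcal R}\int_0^rM_{E_\sigma,E_\sigma}(t)\,dt\,d\sigma .
\]
Multiply by $r^{-q-2}$ and integrate over $0<r<a_0/10$. Since $p-q-3=-N-\alpha-2$,
\[
 \int_0^{1/2}M_u(t)t^{-q-1}\,dt\ge c\int_{\mathcal R}\int_0^{a_0/20}t^{-N-\alpha-1}M_{E_\sigma,E_\sigma}(t)\,dt\,d\sigma .
\]
Lemma~\ref{lem:short}, \eqref{eq:split} and \eqref{eq:loss} now give
\[
 G_{s,1}(u)\ge\Bigl(\frac c{1-s}-C\Bigr)\int_{\mathcal R}\delta_\sigma^2\,d\sigma .
\]
This is nonnegative when $1-s\le c/C$. By \eqref{eq:criterion} and \eqref{eq:known}, $\Dsch=2\Rmon$ for these orders.

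\emph{Step 4: the critical order and rigidity.} The weight $r^{-q-1}\log(1/r)$ increases strictly with $s$ for every $r\ne1$, and the spaces $\X$ decrease; compare \cite[Theorem~A.7]{H}. So the orders with $\Dsch=2\Rmon$ form an interval with endpoints $s_*<1$ and $1$. If $s_*<s'<s$ and $d(u)\le2$, then $G_{s,1}(u)>G_{s',1}(u)\ge0$ unless $M_u=0$ almost everywhere. Theorem~\ref{thm:H} and scaling give the equality statement.

It remains to include $s_*$ when $s_*>0$. If $\Dsch<2\Rmon$ at $s=s_*$, some nonnegative $u$ with $d(u)<2\Rmon$ has $\Lsp(u)<\Lsp(u^*)$. Split the kernel into a nonnegative singular part and an integrable remainder, as in \cite[Lemma~3.2]{H}. The energy of the remainder is continuous in $L^p$. The energy of the singular part is lower semicontinuous and, by convexity, does not increase under mollification. Since rearrangement is continuous in $L^p$, a fine mollification of $u$ is still a counterexample. After dilation we have a smooth $v\ge0$ with $d(v)<2$ and $G_{s_*,1}(v)<0$. As $v$ lies in the energy space of every order, $s\mapsto G_{s,1}(v)$ is continuous by dominated convergence. It is then negative at some $s>s_*$, a contradiction.
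\end{proof}

\section{Lower bounds for all parameters}\label{sec:universal}
\begin{theorem}[Universal lower bounds]\label{thm:universal}
For every $N\ge2$ there is $L=L(N)>1$ such that, for all $p>1$ and $0<s<1$,
\[
 \frac{\Dsch}{\Rmon}\ge\max\Bigl\{\frac{2L}{2L-1},\ 2L^{-1/(N+sp+2)}\Bigr\}.
\]
\end{theorem}

The theorem follows from a statement about sets which does not involve $s$ or $p$.

\begin{proposition}[Distances below half the diameter control the deficit]\label{prop:half}
There is $L=L(N)>1$ such that every admissible pair satisfies
\[
 \int_1^2(r-1)M_{E,F}(r)\,dr\le L\int_0^1(1-r)M_{E,F}(r)\,dr .
\]
\end{proposition}
\begin{proof}
Call the left integral $Y$ and the right integral $Z$. If $b\le1/4$, then \eqref{eq:mono} gives $Y\le M_{E,F}(1)/2\le4Z$. Assume $b>1/4$, and put $\gamma=1-b+a$ and $\delta=\delta(E)$. By \eqref{eq:transfer2},
\begin{equation}\label{eq:Zlower}
 Z\ge c\gamma a^{2-N}\delta^2 .
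\end{equation}
Place the origin at a Fraenkel center of $E$, so that $F\subset\overline B_2$, and write $f=f_E$, $g=f_F$. We apply \eqref{eq:expansion} to $w_1=(1-r)_+$ and $w_2=(r-1)_+$. Let $h^i_\ell$ and $K_i$ be the associated functions, and put $\mathcal X_i=|\langle f,K_i*g\rangle|$.

\emph{Step 1: the linear terms.} For $0<\ell\le1$ define
\[
 H_\ell(\rho)=\begin{cases}\ell^N\rho\,(1-|\ell-\rho|),&0<\rho\le1,\\ \ell^N(\ell+\rho-1),&1<\rho\le2.\end{cases}
\]
Let $\rho\le1$ and $n=\min\{\ell,\rho\}\ge\ell\rho$. For $n/4\le r-|\ell-\rho|\le n/2$, Heron's formula gives $S(\ell,r,\rho)\ge c\ell^{N-1}$, and also $1-r\ge(1-|\ell-\rho|)/2$. Thus $h^1_\ell\ge cH_\ell$ on $(0,1]$. On $(0,2]$, \eqref{eq:Sint} gives
\[
 h^2_\ell(\rho)\le\omega_N\ell^N\rho\,(\ell+\rho-1)_+\le CH_\ell(\rho).
\]
Since $H_\ell(\rho)\ge c\ell^N(\ell+1-\rho)$ on $[1/2,1]$, \eqref{eq:reflection2} gives $\int_1^2mH_\ell\le C\int_0^1mH_\ell$ for $m=m_E,m_F$. Hence $\mathcal D=\int_0^2(m_EH_b+m_FH_a)$ satisfies
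\begin{equation}\label{eq:YD}
 Y\le C\mathcal D+\mathcal X_2,\qquad \mathcal D\le C(Z+\mathcal X_1).
\end{equation}

\emph{Step 2: a lower bound for $\mathcal D$.} Put
\[
 \Phi(z)=z^2(\gamma+z),\qquad t(y)=\bigl||y|-b\bigr|,\qquad \mu=\Bigl(\int t|g|\Bigr)^{1/2}.
\]
For every $\lambda>0$, splitting at $t=\lambda$ gives $\|g\|_1\le C\lambda+\mu^2/\lambda$ and $\mu^2\le C\lambda^2+\lambda^{-1}\int t^2|g|$. Therefore $\|g\|_1\le C\mu$ and $\int t^2|g|\ge c\mu^3$.

We have $H_b(\rho)\ge c\rho(1-b+\rho)$ on $(0,2]$, so $\int_a^{|x|}H_b\ge c\Phi(|x|)$ for $2a\le|x|\le2$. Also $H_a(\rho)\ge ca^N(a+|1-\rho|)$ on $[1/8,2]$. Integrating over the half of the segment from $b$ to $|y|$ that is adjacent to $b$ gives $\bigl|\int_b^{|y|}H_a\bigr|\ge ca^Nt(\gamma+t)$. By \eqref{eq:parts},
\begin{equation}\label{eq:Dlower}
 \mathcal D\ge c\int_{|x|\ge2a}|f|\,\Phi(|x|)\,dx+ca^N\Phi(\mu).
\end{equation}

\emph{Step 3: small asymmetry.} Since $|w_i(r)|\le|r-1|$,
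\[
 |K_i(x-y)-K_i(y)|\le|x|\bigl(|x|+\gamma+t(y)\bigr).
\]
Using $\int f=0$, we find
\[
 \mathcal X_i\le C\int|f(x)|\,\mu|x|\,(\gamma+\mu+|x|)\,dx .
\]
For $z,z'\ge0$ and $0<\eps<1$, distinguishing whether $z'\le\eps z/2$ gives
\[
 zz'(\gamma+z+z')\le\eps\Phi(z)+C_\eps\Phi(z').
\]
So the region $|x|\ge2a$ contributes at most $C\eps\mathcal D+C_\eps\delta\,\Phi(\mu)$. Put $\nu=a^{1-N}\delta\le Ca\le C\gamma$. By \eqref{eq:Dlower} and \eqref{eq:Zlower}, the region $|x|<2a$ contributes at most
\[
 Ca^N\mu\nu(\gamma+\mu)\le C\eps a^N\Phi(\mu)+C_\eps a^N\Phi(\nu)\le C\eps\mathcal D+C_\eps Z .
\]
Altogether,
\[
 \mathcal X_i\le(C\eps+C_\eps\delta a^{-N})\mathcal D+C_\eps Z .
\]
Choose first $\eps$ and then $\eps_0$ small, depending only on $N$. If $\delta\le\eps_0a^N$, then \eqref{eq:YD} gives $\mathcal D\le CZ$ and $Y\le CZ$.

\emph{Step 4: large asymmetry.} If $\delta>\eps_0a^N$, then $Z\ge c\gamma a^{N+2}$ by \eqref{eq:Zlower}. The definitions give
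\[
 M_{E,F}(r)+M_0(r)=\int_Em_{F-x}(r)\,dx,\qquad M_0(r)=\int_{B_a}m_{B_b-x}(r)\,dx .
\]
Here $0\le M_0\le Ca^{N+1}$, and $M_0(r)=0$ for $|r-b|\ge a$. Apply \eqref{eq:reflection2} with $\ell=0$ to each $F-x$ and integrate over $E$. This gives
\[
 Y\le C\int_0^1(1-r)(M_{E,F}+M_0)\,dr\le CZ+C\gamma a^{N+2}\le CZ.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Put $\psi(r)=L(1-r)_+-(r-1)_+$. By Proposition~\ref{prop:half} and \eqref{eq:Mu}, $\int_0^2\psi M_u\ge0$ whenever $d(u)\le2$. For $R\ge1$ put $w_R(r)=R^{q+2}r^{-q-1}\log(R/r)$. Then
\[
 w_R(r)\ge R\log(R/r)\ge R-r\quad(r>0),\qquad w_R(r)\ge R^{q+2}(1-r)\quad(r\le1).
\]
On $(0,2]$ this gives $w_R\ge\psi$ for $R=L^{1/(q+2)}$, and $w_R\ge\psi/L$ for $R=2-1/L$. In both cases $G_{s,R}(u)\ge0$, and \eqref{eq:criterion} with $d=2$ applies.
\end{proof}

\section{Optimality: failure of the doubled threshold}\label{sec:counter}
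For large $p$, the energy of a cone-like function comes from the interaction of its highest and lowest levels. We make the highest level sets small elongated ellipsoids. Because the kernel is convex near its minimum, a slight elongation of the lowest level sets in the same direction then lowers the energy.

\begin{theorem}[Counterexamples below $2\Rmon$]\label{thm:counter}
For every $N\ge2$ and $0<s<1$ there are $\eta=\eta(N,s)>0$ and $p_0=p_0(N,s)$ with the following property. For each $p\ge p_0$, some nonnegative Lipschitz function $u$ satisfies
\[
 d(u)=2e^{-\eta/q}\Rmon,\qquad \Lsp(u^*)>\Lsp(u).
\]
In particular, $\Dsch<2e^{-\eta/q}\Rmon$.
\end{theorem}
\begin{proof}
\emph{Step 1: the function.} Let $J=\operatorname{diag}(1,-1,0,\dots,0)$ and define $\beta>0$ by $\tanh\beta=1/(3(N+2))$; thus $e^\beta<2$. Let $0<\lambda<s/32$ be a small number, fixed in Step 4, and put $\eta=\lambda^{3/2}$. Choose $0<\kappa<1/4$ with
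\begin{equation}\label{eq:kappachoice}
 (4/\eta)^s\kappa^{1-s}<1 .
\end{equation}
These numbers do not depend on $p$. For $p\ge N$ we have $1/2\le p/q\le1/s$. Define
\[
 E_t=\begin{cases}
 (1-\eta pt/q)\,e^{\eta(\mathrm{Id}+J)/q}B_1,&0<t<\kappa,\\
 B_{1-t},&\kappa\le t<1-\kappa,\\
 (\lambda p/q)(1-t)\,e^{\beta J}B_1,&1-\kappa\le t<1 .
 \end{cases}
\]
Then $E_t\supset B_{1-t}$ for $t<1-\kappa$, and $E_t\subset B_{1-t}$ for $t\ge\kappa$. For $0<\tau<\sigma<1$, the distance $d_{\sigma\tau}$ from $E_\sigma$ to $E_\tau^c$ therefore satisfies
\begin{equation}\label{eq:separation}
 d_{\sigma\tau}\ge\begin{cases}
 \sigma-\tau,&\sigma\ge\kappa\text{ and }\tau<1-\kappa,\\
 \eta(\sigma-\tau)/4,&\text{otherwise}.
 \end{cases}
\end{equation}
In the second case the two sets are homothetic and $\sigma-\tau\le\kappa$. So $u=\int_0^1\one_{E_t}\,dt$ is Lipschitz, belongs to $\X$, has superlevel sets $E_t$, and satisfies $d(u)=2e^{2\eta/q}$. Since $J$ has trace zero, $E_t^*$ is obtained by replacing $J$ with $0$.

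Put $R=e^{3\eta/q}$. We show that $G_{s,R}(u)<0$ for large $p$; dilation by $\Rmon/R$ then proves the theorem. Set
\[
 w(r)=\frac{q^2}r\Bigl(\frac Rr\Bigr)^q\log\frac Rr,\qquad
 k(r)=\int_r^\infty w=k_0\Bigl(q\log\frac rR\Bigr),\qquad k_0(z)=-(1+z)e^{-z}.
\]
Then $G_{s,R}(u)$ is a positive multiple of $\iint_{0<\tau<\sigma<1}(\sigma-\tau)^{p-2}\Gamma(\sigma,\tau)\,d\tau\,d\sigma$, where
\begin{equation}\label{eq:Gamma}
 \Gamma(\sigma,\tau)=\int_0^\infty wM_{E_\sigma,E_\tau}
 =\iint_{E_\sigma\times E_\tau^c}k(|x-y|)-\iint_{E_\sigma^*\times(E_\tau^*)^c}k(|x-y|).
\end{equation}
Here we used that $M_{E,F}(r)$ equals the measure of $\{(x,y)\in E\times F^c:|x-y|<r\}$ minus the same measure for $E^*,F^*$.

\emph{Step 2: negligible pairs.} Let $\mathcal C=\{0<\tau<\kappa,\ 1-\kappa<\sigma<1\}$. By the last remark, $M_{E_\sigma,E_\tau}(r)=0$ for $r\le d_{\sigma\tau}$. Also $M_{E_\sigma,E_\tau}\le C$ and $w(r)\le Cq^2r^{-q-2}$. Hence $\Gamma\le Cq\,d_{\sigma\tau}^{-q-1}$. Outside $\mathcal C$ we have $\sigma-\tau\le1-\kappa$. Once $p-q\ge3$, \eqref{eq:separation} gives there
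\[
 (\sigma-\tau)^{p-2}\Gamma(\sigma,\tau)\le Cq\max\bigl\{(1-\kappa)^{p-q-3},\ (4/\eta)^{q+1}\kappa^{p-q-3}\bigr\}.
\]
Since $p-q=(1-s)p-N$, this bound is exponentially small in $p$ by \eqref{eq:kappachoice}.

\emph{Step 3: the limit on $\mathcal C$.} In the first double integral of \eqref{eq:Gamma}, substitute
\[
 \sigma=1-\xi/p,\qquad\tau=\zeta/p,\qquad x=z/q,\qquad y=e^{t/q}\theta,\quad\theta\in\mathbb S^{N-1}.
\]
The Jacobian is $p^{-2}q^{-N-1}e^{Nt/q}$. The condition $x\in E_\sigma$ becomes $|e^{-\beta J}z|<\lambda\xi$. The condition $y\notin E_\tau$ becomes
\[
 t\ge q\log(1-\eta\zeta/q)-q\log\bigl|e^{-\eta(\mathrm{Id}+J)/q}\theta\bigr| .
\]
The right side is at least $-2\eta\zeta$. It tends to $\eta(1+Y-\zeta)$, where $Y=\theta_1^2-\theta_2^2$. Pointwise, as $p\to\infty$,
\[
 (\sigma-\tau)^{p-2}\,k(|x-y|)\,e^{Nt/q}\longrightarrow e^{-\xi-\zeta}\,k_0(t-\theta\cdot z-3\eta).
\]
On the domain of integration $|x|\le1/4$ and $|y|\ge3/4$, so $\bigl|q\log|x-y|-t\bigr|\le2|z|\le4\lambda\xi$. For $p\ge4$ and $q\ge2N$, the integrand is therefore dominated by
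\[
 C(1+|t|+\xi)\exp\bigl(-\tfrac12(\xi+\zeta)+4\lambda\xi-t+\tfrac12|t|\bigr)
 \one_{\{|z|\le2\lambda\xi,\ t\ge-2\eta\zeta\}},
\]
which is integrable. The same holds with $J$ replaced by $0$. Pass to the limit and integrate in $t$ and $\xi$. This gives
\begin{equation}\label{eq:limit}
 p^2q^{N+1}\iint_{\mathcal C}(\sigma-\tau)^{p-2}\Gamma\,d\tau\,d\sigma
 \longrightarrow c\lambda^N\,\mathbb E\bigl[\Psi(V)-\Psi(V_*)\bigr],
\end{equation}
where $\Psi(v)=\int_v^\infty k_0=-(2+v)e^{-v}$ and
\[
 V=\eta(Y-2-\zeta)-\lambda\,\theta\cdot e^{\beta J}U,\qquad
 V_*=-\eta(2+\zeta)-\lambda\,\theta\cdot U .
\]
The variables $\theta,\zeta,U$ are independent: $\theta$ is uniform on the sphere, $\zeta$ has density $e^{-\zeta}$ on $(0,\infty)$, and $U$ has density proportional to $e^{-|U|}$ on $\R^N$.

\emph{Step 4: the sign of the limit.} We have $\Psi(v)=-2+v-v^3/6+O(v^4e^{|v|})$ and $\mathbb EV=\mathbb EV_*$. The variable $U$ is symmetric with covariance $(N+1)\mathrm{Id}$, and $\mathbb E\zeta=1$. Hence
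\[
 \mathbb E[V^3-V_*^3]=3(N+1)\eta\lambda^2\,\mathbb E\bigl[(Y-3)|e^{\beta J}\theta|^2+3\bigr]+O(\eta^3).
\]
Now $|e^{\beta J}\theta|^2=1+Y\sinh2\beta+(\theta_1^2+\theta_2^2)(\cosh2\beta-1)$ and $\mathbb EY^2=4/(N(N+2))$. Since $\cosh2\beta-1=\sinh2\beta\tanh\beta$, the last expectation equals
\[
 \frac{4\sinh2\beta}{N(N+2)}-\frac{6(\cosh2\beta-1)}N=\frac{2\sinh2\beta}{N(N+2)} .
\]
With $\eta=\lambda^{3/2}$ we conclude that
\[
 \mathbb E\bigl[\Psi(V)-\Psi(V_*)\bigr]=-\frac{(N+1)\sinh2\beta}{N(N+2)}\,\lambda^{7/2}+O(\lambda^4),
\]
where the error constant depends only on $N$. Fix $\lambda$ so small that this is negative. By \eqref{eq:limit} and Step 2, $G_{s,R}(u)<0$ for all large $p$.
\end{proof}

\begin{corollary}[Behavior for large $p$]\label{cor:order}
For every $N\ge2$, $s_*(N,p)\to1$ as $p\to\infty$. For fixed $s$ and $p\ge p_0(N,s)$,
\[
 \frac{\eta(N,s)}{N+sp}\le\log\frac{2\Rmon}{\Dsch}\le\frac{\log L(N)}{N+sp}.
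\]
\end{corollary}
\begin{proof}
Theorems~\ref{thm:exact} and~\ref{thm:counter} give $s<s_*(N,p)<1$ for $p\ge p_0(N,s)$, and $s<1$ is arbitrary. The two bounds follow from Theorems~\ref{thm:counter} and~\ref{thm:universal}.
\end{proof}

\section{Concluding discussion}
On the line, the ratio $\Dsch/\Rmon$ equals $2$ for all parameters. In every higher dimension it depends on them. It is always bounded away from $1$. For large $p$, it is less than $2$ below a critical order $s_*(N,p)\in(0,1)$ and equal to $2$ from that order on. Corollary~\ref{cor:order} shows that no range of orders independent of $p$ is possible in Theorem~\ref{thm:exact}.

\paragraph{What remains open.}
We have not computed $s_*(N,p)$, nor the value of $\Dsch$ for $s<s_*(N,p)$. Our upper bound for $s_*$ is not explicit, because the constant in Theorem~\ref{thm:FFMMM} is not. In particular, for $p=2$ the doubled threshold is proved only for orders sufficiently close to one, and we do not know whether $s_*(N,2)=0$.

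\end{document}
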